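# Intersection of Piecewise Testable Languages Given by NFAs is Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** A language is piecewise testable if membership depends only on the subsequences up to some fixed length. These languages form level 1 of the Straubing–Thérien hierarchy. We study intersection non-emptiness, which asks whether given automata accept a common word, under the promise that their languages lie on a low level of this hierarchy or of the dot-depth hierarchy. For NFAs, Arrighi et al. (FSTTCS 2021) left three levels open between NP and PSpace: levels 1 and 3/2, and dot-depth 1/2. We settle all three. On level 1, the problem is PSpace-complete if the alphabet may grow and NP-complete if it is fixed. On the other two levels, it is PSpace-complete already over two letters. The same method gives PSpace-completeness for DFAs on level 3/2 over growing alphabets, where membership in NP had been claimed. We refute the lemma behind that claim and prove the NP bound for fixed alphabets.

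## 1 Introduction

Kozen [6] proved that *intersection non-emptiness*, the question whether given automata over an alphabet $\Sigma$ accept a common word, is PSpace-complete already for DFAs. For automata accepting finite languages, it is NP-complete, even over two letters [13]. Two hierarchies of star-free languages provide a scale on which to locate the change: the *Straubing–Thérien hierarchy* [17, 18], with levels $\mathcal L_k$, and the *dot-depth hierarchy* [2], with levels $\mathcal B_k$.

We need their first levels. Level $\mathcal L_{1/2}$ consists of the finite unions of languages $\Sigma^*a_1\Sigma^*\cdots a_k\Sigma^*$ with $a_i\in\Sigma$. Its Boolean closure $\mathcal L_1$ is Simon's class of *piecewise testable* languages [16]. Level $\mathcal L_{3/2}$ consists of the finite unions of languages $A_0^*a_1A_1^*\cdots a_kA_k^*$ with $A_i\subseteq\Sigma$. Level $\mathcal B_0$ consists of the finite and co-finite languages, and $\mathcal B_{1/2}$ of the finite unions of languages $u_0\Sigma^*u_1\cdots\Sigma^*u_k$ with $u_i\in\Sigma^*$. Both $\mathcal L_1$ and $\mathcal B_{1/2}$ lie between $\mathcal B_0$ and $\mathcal L_{3/2}$.

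Level $\mathcal L_{3/2}$ is the class of languages accepted by *partially ordered NFAs* (poNFAs), that is, NFAs with no cycles other than self-loops [15]. For poNFAs, intersection non-emptiness is NP-complete [9]. A language of this level may, however, be given by an automaton that is not partially ordered.

Arrighi, Fernau, Hoffmann, Holzer, Jecker, de Oliveira Oliveira and Wolf [1] therefore studied the problem for arbitrary automata whose *languages* are promised to lie on a given level. For NFAs, they showed that it is NL-complete on $\mathcal L_{1/2}$, NP-complete on $\mathcal B_0$, and PSpace-complete from $\mathcal B_1$ and $\mathcal L_2$ upwards. They posed the three remaining levels, $\mathcal L_1$, $\mathcal B_{1/2}$ and $\mathcal L_{3/2}$, as an open problem, and obtained membership in NP for the special case of commutative languages.

In this paper, we determine the complexity on all three levels. For NFAs accepting piecewise testable languages, the problem is PSpace-complete, and it drops to NP-complete for every fixed alphabet with at least two letters. For $\mathcal B_{1/2}$ and $\mathcal L_{3/2}$, it is PSpace-complete over every such alphabet. The first lower bound extends to every variety of languages that contains the finite languages.

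Our method also changes the picture for DFAs. Arrighi et al. state that the problem is NP-complete for DFAs on all three levels, without restricting the alphabet. Their proof uses a lemma saying that every language of $\mathcal L_{3/2}$ has a poNFA no larger than its minimal DFA. We show that the poNFA may have to be exponentially larger, and that the problem for DFAs on $\mathcal L_{3/2}$ is PSpace-complete. We then prove by other means that their NP bound does hold for $\mathcal B_{1/2}$, and for $\mathcal L_{3/2}$ over fixed alphabets.

The lower bounds build on an idea that Masopust and Krötzsch [8], extending their work with Thomazo [7], used for the universality of restricted poNFAs. They write a computation next to an exponentially long word on a second track, and let a small automaton accept every input that deviates from this word. For universality, it suffices to accept the deviating inputs. For intersection, they must also be excluded again, and this is the step we add. To describe deviations we use the bad pairs of Klein and Zimmermann [5], whose technique Arrighi et al. used to separate NFAs from poNFAs.

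| Level | Input | $\Sigma$ fixed, at least two letters | $\Sigma$ growing |
|---|---|---|---|
| $\mathcal B_0$ | NFA | NP [1, 13] | NP [1, 13] |
| $\mathcal L_1$ | DFA | NP [1, 9] | NP [1, 9] |
| $\mathcal L_1$ | NFA | NP (Thm. 2) | PSpace (Thm. 6) |
| $\mathcal B_{1/2}$ | DFA | NP (Thm. 9) | NP (Thm. 9) |
| $\mathcal B_{1/2}$ | NFA | PSpace (Thm. 8) | PSpace (Thm. 8) |
| $\mathcal L_{3/2}$ | DFA | NP (Thm. 9) | PSpace (Thm. 12) |
| $\mathcal L_{3/2}$ | NFA | PSpace (Thm. 8) | PSpace (Thm. 8) |

**Table 1.** Intersection non-emptiness is complete for the class shown. The entries of Theorem 9 were stated in [1] and receive new proofs here.

Table 1 collects the results. The proofs of the NP upper bounds are deferred to the appendix.

## 2 Preliminaries

The set of letters occurring in a word $w$ is $\operatorname{alph}(w)$. We write $u\sim_k v$ if $u$ and $v$ have the same subsequences of length at most $k$. This relation is a congruence, and a language is piecewise testable if and only if it is a union of $\sim_k$-classes for some $k$ [16].

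An NFA may have several initial states; one extra state removes this feature. In a DFA, $qw$ denotes the state reached from $q$ under $w$. DFAs are complete unless stated otherwise. An incomplete DFA *fails* on a word if reading the word from the initial state requires an undefined transition.

For states of a DFA, we write $p\preceq q$ if every word accepted from $p$ is accepted from $q$. This relation is transitive, and $p\preceq q$ implies $pw\preceq qw$.

Intersection non-emptiness is in PSpace for arbitrary NFAs, since the word and the runs can be guessed letter by letter. It is PSpace-hard for DFAs [6], and all our reductions start from this problem. We use three further known results.

- **Pin and Weil [11].** A regular language $L$ is in $\mathcal L_{3/2}$ if and only if there is an $\omega\ge1$ such that
$$ux^kv\in L\ \Longrightarrow\ ux^kyx^kv\in L \tag{1}$$
for all positive multiples $k$ of $\omega$ and all words $u,v,x,y$ with $\operatorname{alph}(y)\subseteq\operatorname{alph}(x)$. If $L\in\mathcal B_{1/2}$, then there is an $\omega$ such that (1) holds for all its positive multiples $k$ and all words with $x\ne\varepsilon$.
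- **McNaughton and Papert [10].** If the minimal DFA of a star-free language has at most $N$ states, then $qx^N=qx^{N+1}$ for all states $q$ and words $x$.
- **Schwarz [14].** For every Boolean $N\times N$ matrix $M$, there is a $d\ge1$ such that $M^{e+d}=M^e$ for all $e\ge (N-1)^2+1$.

**Lemma 1.** *Let $\mathcal A$ be a minimal DFA, and let $qx=q$ for a state $q$ and a word $x\neq\varepsilon$. Let $y$ be a word. Assume that $L(\mathcal A)\in\mathcal B_{1/2}$, or that $L(\mathcal A)\in\mathcal L_{3/2}$ and $\operatorname{alph}(y)\subseteq\operatorname{alph}(x)$. Then $q\preceq qyx^k$ for arbitrarily large $k$.*

*Proof.* Let $u$ lead from the initial state to $q$, and let $k$ be a positive multiple of $\omega$. If $v$ is accepted from $q$, then $ux^kv\in L(\mathcal A)$. By (1), $ux^kyx^kv\in L(\mathcal A)$, so $v$ is accepted from $qyx^k$. ∎

## 3 Piecewise Testable Languages Given by NFAs

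The minimal DFA of a piecewise testable language is partially ordered [16], so for DFAs the problem is in NP. An NFA for such a language may have arbitrary cycles. Over a fixed alphabet, they do not increase the complexity.

**Theorem 2.** *For every fixed alphabet with at least two letters, intersection non-emptiness for NFAs accepting piecewise testable languages is NP-complete.*

The goal of this section is to show that they do if the alphabet may grow.

**Theorem 6.** *Intersection non-emptiness for NFAs accepting piecewise testable languages is PSpace-complete.*

Consider arbitrary DFAs with $n$ states in total. If they have a common word, they have one of length less than $2^n$. Since finite and co-finite languages are piecewise testable, a natural plan is to remove all longer words from their languages, or to add them all. The plan meets two obstacles.

**(i)** Small NFAs cannot do either. An NFA whose shortest or longest accepted word has length $\ell$ has more than $\ell$ states.

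**(ii)** If all the languages are made co-finite, their intersection is never empty.

The second track of [8] removes obstacle (i). We add a track on which every long word has a defect, while words of length less than $2^n$ can avoid one. A small NFA can guess a defect. Accepting all defective words therefore makes a language co-finite at little cost.

For obstacle (ii), the defective words must be excluded. No single small NFA can do so, because the remaining words form a finite language with exponentially long members. We instead rank the defects and use one automaton per rank. Each automaton forbids defects of its own rank, but accepts anyway if there is a defect of a higher rank. This exception makes its language piecewise testable. It does not enlarge the intersection, since a defect of the highest occurring rank is never excused.

Formally, let $\Sigma_n=\{a_1,\dots,a_n\}$, let $\Delta$ be an alphabet, and put $\Pi=\Sigma_n\times\Delta$. The letters $a_j$ and $\langle a_j,\delta\rangle$ have *rank* $j$. A *bad $j$-pair* is a factor consisting of two letters of rank $j$ with only letters of smaller rank between them. A word without bad pairs is *clean*. For $0\le j\le n$, let $C_{>j}\subseteq\Pi^*$ be the set of words with a bad $i$-pair for some $i>j$.

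The Zimin words [19] are defined by $Z_0=\varepsilon$ and $Z_j=Z_{j-1}a_jZ_{j-1}$. We recall the following observation from [5].

**Lemma 3.** *Every clean word is shorter than $2^n$. The word $Z_n$ is clean and has length $2^n-1$.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. A clean word has at most one letter of rank $n$, and the parts before and after it are clean words of smaller ranks. Its length is thus at most $2(2^{n-1}-1)+1$. In $Z_n$, the letter $a_n$ occurs once, and a bad pair of smaller rank would lie within a copy of $Z_{n-1}$. ∎

**Lemma 4.** *For $0\le j\le n$, the language $C_{>j}$ is piecewise testable and is accepted by an NFA with $n-j+2$ states.*

*Proof.* The NFA has an initial and an accepting state, both with self-loops under all letters, and a state $s_i$ for each $i>j$. Letters of rank $i$ lead from the initial state to $s_i$, and from $s_i$ to the accepting state. Letters of smaller rank loop in $s_i$.

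Let $h$ be the morphism erasing all letters of rank at most $j$. For $i>j$, a word $w$ has a bad $i$-pair if and only if $h(w)$ has one. Hence
$$\Pi^*\setminus C_{>j}=h^{-1}(F), \tag{2}$$
where $F$ is the set of clean words over the letters of rank greater than $j$. By Lemma 3, $F$ is finite.

For $v\in F$, we have $h(w)=v$ if and only if $v$ is a subsequence of $w$ and no word of length $|v|+1$ over the non-erased letters is. Thus $h^{-1}(v)$ is piecewise testable, and so is $C_{>j}$. ∎

For $1\le j\le n$, let $\mathcal R_j$ be the following incomplete DFA. It has states $0$ and $1$, both accepting, and $0$ is initial. Letters of rank less than $j$ loop in both states. Letters of rank greater than $j$ lead from both states to $0$. Letters of rank $j$ lead from $0$ to $1$ and are undefined in $1$. Thus $\mathcal R_j$ fails on the words with a bad $j$-pair and accepts all others.

For a DFA $\mathcal D$ over $\Delta$, let $\widehat{\mathcal D}$ be the DFA over $\Pi$ that runs $\mathcal D$ on the second components of the letters. The next lemma is used in all three reductions.

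**Lemma 5.** *Let $\mathcal D_1,\dots,\mathcal D_m$ be possibly incomplete DFAs over $\Delta$ with $n$ states in total. Let $K_1,\dots,K_n$ and $L_1,\dots,L_m$ be languages over $\Pi$ such that*
$$L(\mathcal R_j)\subseteq K_j\subseteq L(\mathcal R_j)\cup C_{>j}
\qquad\text{and}\qquad
L(\widehat{\mathcal D}_i)\subseteq L_i\subseteq L(\widehat{\mathcal D}_i)\cup C_{>0}.$$
*Then these $n+m$ languages have a common word if and only if $\mathcal D_1,\dots,\mathcal D_m$ accept a common word.*

*Proof.* Assume that the $\mathcal D_i$ accept a common word. Their product has at most $2^n$ states, so they accept a common word $v$ with $|v|<2^n$. Pair $v$ letter by letter with the prefix of $Z_n$ of length $|v|$. The result is clean by Lemma 3. It is accepted by every $\mathcal R_j$ and every $\widehat{\mathcal D}_i$, and hence lies in all $n+m$ languages.

Conversely, let $w$ lie in all of them. If $w$ were not clean, let $j$ be the largest rank of a bad pair in $w$. Then $w\notin L(\mathcal R_j)\cup C_{>j}$, contradicting $w\in K_j$. So $w\notin C_{>0}$, and $w\in L_i$ yields $w\in L(\widehat{\mathcal D}_i)$ for all $i$. The second components of $w$ form a word accepted by all $\mathcal D_i$. ∎

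We can now prove the main theorem.

**Theorem 6.** *Intersection non-emptiness for NFAs accepting piecewise testable languages is PSpace-complete.*

*Proof.* Only hardness remains to be shown. Given DFAs $\mathcal D_1,\dots,\mathcal D_m$ over $\Delta$ with $n$ states in total, we construct two groups of NFAs over $\Pi$:

**(A)** for $1\le j\le n$, an NFA for $K_j=L(\mathcal R_j)\cup C_{>j}$;

**(B)** for $1\le i\le m$, an NFA for $L_i=L(\widehat{\mathcal D}_i)\cup C_{>0}$.

Each is the disjoint union of a DFA and an NFA from Lemma 4, so the construction takes polynomial time.

For (A), a word is in $K_j$ if and only if it has a bad pair of rank greater than $j$ or no bad pair of rank at least $j$. That is,
$$K_j=C_{>j}\cup(\Pi^*\setminus C_{>j-1}), \tag{3}$$
which is piecewise testable by Lemma 4.

For (B), the complement of $L_i$ contains only clean words. Hence $L_i$ is co-finite by Lemma 3, and therefore piecewise testable.

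By Lemma 5, the constructed NFAs accept a common word if and only if the given DFAs do. ∎

By (2) and (3), the languages of this proof arise from finite languages by union, complement, and inverse morphisms. Every variety of languages is closed under these operations.

**Corollary 7.** *For every variety of languages that contains all finite languages, intersection non-emptiness for NFAs accepting languages of this variety is PSpace-complete.*

## 4 Half Levels Given by NFAs and DFAs

Languages of $\mathcal B_{1/2}$ can test prefixes. This allows us to excuse a defect by an *earlier* one rather than by a higher one, and the ranks no longer need letters of their own.

**Theorem 8.** *For every fixed alphabet $\Sigma$ with at least two letters, intersection non-emptiness for NFAs accepting languages of $\mathcal B_{1/2}$, or of $\mathcal L_{3/2}$, is PSpace-complete. Hardness holds for languages of the form $F\cup G\Sigma^*$ with $F$ and $G$ finite.*

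*Proof.* Let $\mathcal D_1,\dots,\mathcal D_m$ be DFAs with $n$ states in total. By Lemma 5, they accept a common word if and only if $\mathcal R_1,\dots,\mathcal R_n,\widehat{\mathcal D}_1,\dots,\widehat{\mathcal D}_m$ do.

Fix an injective encoding of $\Pi$ by words of $\Sigma^s$, with $s\geq1$ as small as possible. We transcribe the $n+m$ automata into incomplete DFAs $\mathcal E_1,\dots,\mathcal E_{n+m}$ over $\Sigma$. Each stores up to $s-1$ letters. When a block of $s$ letters is complete, it takes the transition of the encoded letter. It fails if the block encodes no letter or the transition is undefined. It accepts if no letters are stored and the simulated state is accepting. The $\mathcal E_i$ have polynomial size and accept a common word if and only if the $\mathcal D_i$ do.

Let $S$ be the set of words on which no $\mathcal E_i$ fails. It contains $\varepsilon$ and is closed under prefixes. The complete blocks of a word of $S$ encode a clean word, so $S$ is finite by Lemma 3.

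Let $\mathcal N_i$ be an NFA that accepts $w$ if $\mathcal E_i$ accepts $w$, or if $w$ has a prefix on which some $\mathcal E_j$ fails and $\mathcal E_i$ does not. For the second condition, it guesses $j$ and runs $\mathcal E_i$ and $\mathcal E_j$ in parallel. It moves to an accepting sink when only the transition of $\mathcal E_j$ is undefined. This NFA has polynomial size.

A word of $S$ is accepted by $\mathcal N_i$ if and only if it is accepted by $\mathcal E_i$. A word $w\notin S$ has a unique prefix $u\in S\Sigma\setminus S$. If $\mathcal E_i$ does not fail on $u$, then some other $\mathcal E_j$ does, and $\mathcal N_i$ accepts $w$. If $\mathcal E_i$ fails on $u$, then it fails on every prefix of $w$ outside $S$, and $\mathcal N_i$ rejects $w$. Hence
$$L(\mathcal N_i)=\bigl(S\cap L(\mathcal E_i)\bigr)\cup G_i\Sigma^*,$$
where $G_i$ is the finite set of words of $S\Sigma\setminus S$ on which $\mathcal E_i$ does not fail. This language is in $\mathcal B_{1/2}\subseteq\mathcal L_{3/2}$.

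Finally, every $w\notin S$ is rejected by some $\mathcal N_i$, because some $\mathcal E_i$ fails on its prefix $u$. Therefore $\bigcap_iL(\mathcal N_i)=\bigcap_iL(\mathcal E_i)$. ∎

The guess of $j$ in this proof cannot be avoided unless NP = PSpace, as the following result shows.

**Theorem 9.** *Intersection non-emptiness for DFAs is NP-complete*

*(a) for languages of $\mathcal B_{1/2}$, whether the alphabet is growing or fixed with at least two letters, and*

*(b) for languages of $\mathcal L_{3/2}$ over every fixed alphabet with at least two letters.*

The case of DFAs on $\mathcal L_{3/2}$ over growing alphabets remains. A small DFA cannot guess the rank of a bad pair, but it can watch the largest rank seen since an error occurred. We show that this is enough.

A *monitor* is a possibly incomplete DFA in which every letter either loops in all states, and is then called *silent*, or leads to one and the same state from all states where it is defined. For $0\le j\le n$, a monitor over $\Pi$ is a *$j$-monitor* if every word that labels a cycle and contains a non-silent letter contains a letter of rank greater than $j$.

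Every monitor over $\Pi$ is a $0$-monitor. The automaton $\mathcal R_j$ is a $j$-monitor. Indeed, if $x$ contains a non-silent letter but no letter of rank greater than $j$, then $xx$ has a bad $j$-pair, so $x$ labels no cycle.

We complete a $j$-monitor $\mathcal M$ to a DFA $\mathcal M^{(j)}$ by adding non-accepting states $t_j,\dots,t_n$ and an accepting sink $\top$. All undefined transitions of $\mathcal M$ go to $t_j$. From $t_i$, a letter of rank $r$ leads

- to $t_r$ if $r>i$,
- to $\top$ if $r=i>j$, and
- to $t_i$ otherwise.

**Lemma 10.** *For every $j$-monitor $\mathcal M$, the language $L(\mathcal M^{(j)})$ is in $\mathcal L_{3/2}$, and*
$$L(\mathcal M)\subseteq L(\mathcal M^{(j)})\subseteq L(\mathcal M)\cup C_{>j}.$$

*Proof.* The first inclusion is clear. A run that reaches $\top$ enters some $t_i$ with $i>j$ under a letter of rank $i$, loops under smaller ranks, and leaves under rank $i$. It thus reads a bad $i$-pair, which proves the second inclusion.

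We verify (1). Choose $\omega\ge3$ such that $x^\omega$ and $x^{2\omega}$ act equally on the states of $\mathcal M^{(j)}$ for all $x$. Let $k$ be a positive multiple of $\omega$, let $\operatorname{alph}(y)\subseteq\operatorname{alph}(x)$, and let $q$ be the state reached under $ux^k$. Then $qx^k=q$, and it suffices to show that $qyx^k\in\{q,\top\}$.

Assume first that $q$ is a new state. The only cycles through new states are self-loops. Hence every letter of $x$ loops in $q$, and $qyx^k=q$.

Now let $q$ be a state of $\mathcal M$, so that $x^k$ labels a cycle of $\mathcal M$. If all letters of $x$ are silent, then again $qyx^k=q$. Otherwise, the largest rank $r$ occurring in $x$ is greater than $j$. There are two cases.

If $\mathcal M$ can read $yx$ from $q$, then the state it reaches is determined by the last non-silent letter of $x$. Hence $qyx=qx$, and $qyx^k=qx^k=q$.

If it cannot, then $\mathcal M^{(j)}$ enters $t_j$ while reading $yx$. The rest of $yx^k$ has no letter of rank greater than $r$. It ends with $x^{k-1}$ and so has at least two letters of rank $r$. The first of them leads to $t_r$, unless $\top$ has been reached already, and the second leads to $\top$. ∎

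This yields a counterexample to the size bound of [1] for every $n\ge4$.

**Corollary 11.** *For every $n\ge1$, there is a language of $\mathcal L_{3/2}$ over $n$ letters that has a DFA with $n+3$ states, but no poNFA with at most $2^{n-1}$ states.*

*Proof.* Let $\Delta$ be a singleton, identify $\Pi$ with $\Sigma_n$, and let $L=L(\mathcal R_1^{(1)})$. This DFA has $n+3$ states, and $L\in\mathcal L_{3/2}$ by Lemma 10.

The word $Z_n\in L$ has $2^{n-1}$ occurrences of $a_1$. In a poNFA with at most $2^{n-1}$ states, an accepting run on $Z_n$ reads one of them by a self-loop. The poNFA then also accepts the word in which this occurrence is doubled. That word has a bad $1$-pair and no bad pair of higher rank. By Lemma 10, it is not in $L$. ∎

**Theorem 12.** *Intersection non-emptiness for DFAs accepting languages of $\mathcal L_{3/2}$ is PSpace-complete.*

*Proof.* Let $\mathcal D_1,\dots,\mathcal D_m$ be DFAs over an alphabet $\Gamma$. We first replace them by monitors, using the standard encoding of runs by transitions. Let $\Delta$ consist of the triples $(i,q,a)$, where $1\le i\le m$, $q$ is a state of $\mathcal D_i$, and $a\in\Gamma$.

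For $1\le i\le m$, the monitor $\mathcal M_i$ has the states of $\mathcal D_i$, with the same initial and accepting states. The letter $(i,q,a)$ is defined only in $q$ and leads to $qa$. Letters with a different first component are silent.

The monitor $\mathcal M_0$ has a state *idle*, which is initial and the only accepting state, and states $[i,a]$ for $1\le i<m$ and $a\in\Gamma$. We let $[0,a]$ and $[m,a]$ denote *idle*. The letter $(i,q,a)$ is defined only in $[i-1,a]$ and leads to $[i,a]$.

Thus $\mathcal M_0$ accepts the concatenations of rounds $(1,q_1,a)\cdots(m,q_m,a)$. Such a word is accepted by $\mathcal M_i$ if and only if the states $q_i$ of its rounds trace an accepting run of $\mathcal D_i$ on the letters $a$ of the rounds. Hence $\mathcal M_0,\dots,\mathcal M_m$ accept a common word if and only if $\mathcal D_1,\dots,\mathcal D_m$ do.

Let $n$ be the total number of states of these monitors, and let $\Pi=\Sigma_n\times\Delta$. Each $\widehat{\mathcal M}_i$ is a $0$-monitor. The reduction outputs the DFAs
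$$\mathcal R_1^{(1)},\dots,\mathcal R_n^{(n)}\qquad\text{and}\qquad \widehat{\mathcal M}_0^{(0)},\dots,\widehat{\mathcal M}_m^{(0)},$$
which takes polynomial time. By Lemma 10, their languages are in $\mathcal L_{3/2}$ and satisfy the hypothesis of Lemma 5 for $\mathcal M_0,\dots,\mathcal M_m$. They therefore accept a common word if and only if $\mathcal D_1,\dots,\mathcal D_m$ do. ∎

## 5 Discussion

Piecewise testability limits the complexity of intersection only if the automata are deterministic or the alphabet is fixed. The dependence on the alphabet is the same as for universality of confluent, self-loop deterministic poNFAs, which is coNP-complete over fixed alphabets and PSpace-complete over growing ones [8]. In both problems, each additional letter supplies one more level of a recursively defined long word.

The correction to [1] is confined to the upper bound for DFAs. Corollary 11 refutes the size bound unconditionally. By Theorem 12, membership in NP fails for $\mathcal L_{3/2}$ over growing alphabets unless NP = PSpace. The NP bounds for $\mathcal B_0$, for $\mathcal L_1$, and for poNFAs do not need the size bound, and Theorem 9 restores the remaining cases. We do not know whether a superpolynomial gap between DFAs and poNFAs exists over a fixed alphabet.

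The languages of Theorem 8 are accepted by partially ordered DFAs of exponential size. The theorem thus also covers $\mathcal R$-trivial languages given by NFAs. Reversing the NFAs gives the same lower bound for definite languages, that is, languages $F\cup\Sigma^*G$ with $F$ and $G$ finite.

Corollary 7 leaves the varieties that miss some finite language. Among them, the commutative ones have a problem in NP [1]. A complete classification would be the counterpart, for NFAs, of the program of Fleischer and Kufleitner [4] for languages given by morphisms to finite monoids.

## A Proofs

In Theorems 2 and 9, NP-hardness follows from the case of finite languages over two letters [13]. For membership, we show that automata $\mathcal A_1,\dots,\mathcal A_m$ with a common word $w$ have a common word of polynomial length, which can be guessed and checked. Throughout, $N$ is their total number of states.

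For $B\subseteq\Sigma$, a *$B$-component* of an automaton is a strongly connected component of the graph formed by its transitions under letters of $B$. Suppose that one run of each $\mathcal A_i$ on a word $u\in B^*$ is given. No run returns to a $B$-component that it has left. Cutting at the letters where some run changes its component, we obtain
$$u=u_1b_1u_2\cdots b_{r-1}u_r,\qquad r\le N,\quad b_t\in B, \tag{4}$$
such that each run stays within one $B$-component on each $u_t$.

The first proof compares loops with equal alphabets, as is done for separability by piecewise testable languages [3, 12].

**Theorem 2.** *For every fixed alphabet with at least two letters, intersection non-emptiness for NFAs accepting piecewise testable languages is NP-complete.*

*Proof.* Fix an accepting run of each $\mathcal A_i$ on $w$. Call a nonempty factor $v$ of $w$, at a given position, *cyclic* if each of these runs stays within one $\operatorname{alph}(v)$-component on $v$.

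We claim that a factor $u$ with $c$ distinct letters splits into at most $(2N)^c$ pieces, each a single letter or cyclic. This is trivial for $c=0$. For $c>0$, apply (4) with $B=\operatorname{alph}(u)$. A factor $u_t$ with alphabet $B$ is cyclic, and the other factors $u_t$ split by induction. There are at most $N(2N)^{c-1}+N-1\le(2N)^c$ pieces.

Split $w$ in this way. For each cyclic piece $v$, let $y_v$ be a word containing each letter of $\operatorname{alph}(v)$ exactly once. Let $w_e$ arise from $w$ by replacing every cyclic piece $v$ with $y_v^e$. Choose $k$ such that all $L(\mathcal A_i)$ are unions of $\sim_k$-classes.

We show that $w_e\in L(\mathcal A_i)$ for all $e\ge k$. On a cyclic piece $v$, the run of $\mathcal A_i$ leads from a state $p$ to a state $q$, and some word $v'$ over $\operatorname{alph}(v)$ leads from $q$ back to $p$. Replacing every cyclic piece $v$ with $(vv')^kv$ thus gives a word accepted by $\mathcal A_i$. The subsequences of length at most $k$ of $(vv')^kv$, and also those of $y_v^e$, are exactly the words of that length over $\operatorname{alph}(v)$. Since $\sim_k$ is a congruence, $w_e\in L(\mathcal A_i)$.

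Now apply the result of Schwarz to the Boolean transition matrices of the words $y_v$ in all $\mathcal A_i$, and let $d$ be a common multiple of the resulting periods. Then $y_v^{N^2}$ and $y_v^{N^2+kd}$ have the same matrix in every $\mathcal A_i$. All automata accept $w_{N^2+kd}$, so they all accept $w_{N^2}$. This word has length at most $|\Sigma|N^2(2N)^{|\Sigma|}$. ∎

**Theorem 9.** *Intersection non-emptiness for DFAs is NP-complete (a) for languages of $\mathcal B_{1/2}$, whether the alphabet is growing or fixed with at least two letters, and (b) for languages of $\mathcal L_{3/2}$ over every fixed alphabet with at least two letters.*

*Proof.* We may assume that the DFAs are minimal.

**(a)** If $|w|<N^2$, there is nothing to show. Otherwise, let $p$ be the prefix of $w$ of length $N$, and write $w=w's$ with $|s|=N^2$. For each $i$, we find a word $z_i$ of length at most $N^2+N$ such that
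$$p\,\Sigma^*z_i\,\Sigma^*s\subseteq L(\mathcal A_i).$$
Then $pz_1\cdots z_ms$ is a common word of polynomial length.

Let $q_0$ be the initial state of $\mathcal A_i$, and let $f=q_0w$. Some state repeats while $p$ is read, so $p=p_1xp_2$ with $x\ne\varepsilon$ and $q=q_0p_1=qx$. Choose $v$ with $qv=f$ and $|v|<N$, and put $z_i=x^Nv$. For every word $y$, Lemma 1 and the result of McNaughton and Papert give $q\preceq qp_2yx^N=q_0pyx^N$. Hence $f\preceq q_0pyz_i$.

It remains to show that $fy's$ is accepting for every word $y'$. Read $s$ simultaneously from $q_0w'$ and from $fy'$. Some pair of states repeats, so $s=s_1x's_2$ with $x'\ne\varepsilon$, where $x'$ loops both in $g=q_0w's_1$ and in $h=fy's_1$. Since $h=gs_2y's_1$, Lemma 1 gives $g\preceq h(x')^k=h$ for some $k$. Therefore $f=gs_2\preceq hs_2=fy's$, and $fy's$ is accepting.

**(b)** Let $p_i$ be a state of $\mathcal A_i$ for each $i$. We say that $u'$ *improves* $u$ at $(p_i)_i$ if $p_iu\preceq p_iu'$ for all $i$. This relation is transitive. Replacing a factor of $u$ with a word that improves it, at the states reached before that factor, improves $u$. When several factors are replaced, we proceed from right to left, so that these states do not change.

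We prove by induction on $|B|$ that every $u\in B^*$ is improved, at any given states, by a word of length less than $(2N^3)^{|B|}$. Applied to $w$ and the initial states, this gives a common word of polynomial length.

The case $B=\emptyset$ is trivial. Otherwise, factorize $u$ as in (4). A *block* is a word $bv$ with $b\in B$ and $\operatorname{alph}(v)=B\setminus\{b\}$. Reading from the right, write $u_t=v_0v_1\cdots v_K$, where $v_1,\dots,v_K$ are blocks and $\operatorname{alph}(v_0)\ne B$.

Suppose that $K\ge N^2$, and write $u_t=v's$, where $s$ consists of the last $N^2$ blocks. We show that $s$ improves $u_t$. Let $p$ be the state of $\mathcal A_i$ before $u_t$, and read $s$ simultaneously from $pv'$ and from $p$. Some pair of states repeats at the $N^2+1$ block boundaries. Thus $s=s_1xs_2$ with $\operatorname{alph}(x)=B$, where $x$ loops both in $g=pv's_1$ and in $h=ps_1$.

By (4), $g$ and $p$ lie in the same $B$-component, so $h=gy$ for some $y\in B^*$. Lemma 1 gives $g\preceq hx^k=h$ for some $k$. Hence $pu_t=gs_2\preceq hs_2=ps$, as claimed.

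After these replacements, each $u_t$ consists of at most $N^2$ factors over proper subsets of $B$ and at most $N^2$ further letters. By induction, we improve each of these factors to a word of length less than $(2N^3)^{|B|-1}$. The resulting word improves $u$, and its length is at most
$$N^3(2N^3)^{|B|-1}+N-1<(2N^3)^{|B|}.\qquad ∎$$
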